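\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\vx}{\underline{x}}
\newcommand{\vy}{\underline{y}}
\newcommand{\vz}{\underline{z}}
\newcommand{\vu}{\underline{u}}
\newcommand{\vc}{\underline{c}}
\newcommand{\ru}{\underline{\mathbf{u}}}
\newcommand{\oC}{\overline{C}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\orad}{\overline{\mathrm{rad}}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Multiple Packing:\\A Logarithmic Improvement of the Upper Bound}
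\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider average-radius multiple packings in high-dimensional Euclidean space. These are point sets in $\bR^n$ in which any $L$ points have mean squared distance more than $nN$ from their centroid. As $L$ grows, their optimal rate tends to the list-decoding capacity. Zhang and Vatedka showed that expurgated spherical codes come within about $\frac{\ln L}{2L}$ of capacity, while the Elias--Bassalygo-type bound only forces a gap of about $\frac1{2L}$. We prove that the logarithm is necessary: every packing, bounded or unbounded, has gap at least $\frac{\ln L}{4L}-O(\frac1L)$. Hence the smallest list size for average-radius list-decoding at rate $\varepsilon$ below capacity is $\Theta(\frac1\varepsilon\ln\frac1\varepsilon)$, and it is now known to within a factor $2+o(1)$. The new upper bound is explicit. For every list size and noise-to-signal ratio, it removes half of the distance between the two earlier bounds, up to an additive $\frac{3}{2(L-1)}$. The proof builds a tight list one codeword at a time, using Sidelnikov's moment inequality in each round.
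\end{abstract}

\section{Introduction}
\label{sec:intro}

Multiple packing asks how many points fit in a region of $\bR^n$ if no $L$ of them are allowed to cluster. Fix $P,N>0$ and an integer $L\ge2$, and let $\cC$ be a subset of the ball $\cB^n(\sqrt{nP})$. In the ordinary version of the problem, no ball of radius $\sqrt{nN}$ may contain $L$ points of $\cC$. In the \emph{average-radius} version, any $L$ points of $\cC$ must have mean squared distance more than $nN$ from their centroid. The second requirement implies the first. The \emph{rate} of $\cC$ is $\frac1n\ln|\cC|$. We write $C_{L-1}(P,N)$ and $\oC_{L-1}(P,N)$ for the best rates as $n\to\infty$ in the two versions. Dropping the norm constraint and counting points per unit volume gives the unbounded analogues $C_{L-1}(N)$ and $\oC_{L-1}(N)$.

In the language of coding theory, such a set is a code that can be decoded to a list of size $L-1$ against any noise vector of length at most $\sqrt{nN}$. The case $L=2$ is sphere packing. At the other extreme, for $N<P$ and $L\to\infty$, the optimal rate tends to the \emph{list-decoding capacity} $\frac12\ln\frac PN$.

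The main theorem of Zhang and Vatedka \cite{ZV22a} is a lower bound on $\oC_{L-1}(P,N)$, obtained from expurgated spherical codes. It implies that list size $O(\frac1\varepsilon\ln\frac1\varepsilon)$ is enough to come within $\varepsilon$ of capacity. The same paper proves an Elias--Bassalygo-type upper bound, which goes back to Blachman and Few \cite{BF63} and Blinovsky \cite{Bli99}. That bound shows that list size $\Omega(\frac1\varepsilon)$ is needed. Zhang and Vatedka point out the logarithmic gap between the two statements.

We close this gap for average-radius packings, the setting of their main theorem, by improving the upper bound. The logarithmic loss in their lower bound turns out to be shared, up to a factor of two, by all codes. We do not determine the leading constant. For the ordinary notion the logarithmic gap remains open, and Section~\ref{sec:cheb} explains why our method does not reach it.

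\section{Related works}
\label{sec:related}

For $L=2$, the linear programming bound of Kabatiansky and Levenshtein \cite{KL78} was improved in 2026 by OpenAI \cite{OAI26}; see also Barg's commentary \cite{Bar26}. Our bounds are not competitive in this case. We use only an older and simpler tool, Sidelnikov's moment inequality \cite{Sid74}.

For $L>2$, the closest work is that of Blinovsky and Litsyn \cite{BL11}. They bound the rate of \emph{ordinary} multiple packings by applying the distance-distribution bound of Ben-Haim and Litsyn \cite{BHL08} recursively. We know their result through the account in \cite{ZV22a}, according to which it has no explicit form and was shown numerically to improve on the Elias--Bassalygo-type bound at low rates. The idea of repeatedly passing to the neighbours of a codeword is theirs. It has a precursor in Hamming space in the work of Ashikhmin, Barg and Litsyn \cite{ABL00}, which was extended by Polyanskiy \cite{Pol16}. We know of no earlier bound, under either notion, that forces a gap to capacity of larger order than $1/L$.

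Guruswami and Narayanan \cite{GN14} proved that average-radius list-decoding of binary codes needs list size $\Omega(1/\sqrt\varepsilon)$. They used the fact that the average radius rewards lists in which one codeword is unusually close to the centre. We use the same feature, on many scales at once. In Hamming space list size $O(1/\varepsilon)$ is achievable; see \cite{GLS26} for recent work on random linear codes. Our result shows that Euclidean space behaves differently. List sizes of particular Euclidean ensembles are studied in \cite{ZV19}, whereas our bounds hold for arbitrary codes.

\section{Our results}
\label{sec:results}

\subsection{Bounded packings}

Let $0<N<\frac{L-1}{L}P$. For larger $N$ the optimal rate is zero. The two bounds of \cite{ZV22a} read
\begin{align}
\oC_{L-1}(P,N)&\ge\frac12\ln\frac{(L-1)P}{LN}-\frac1{2(L-1)}\ln\frac{L(P-N)}{P},\label{eq:old-lb}\\
\oC_{L-1}(P,N)&\le\frac12\ln\frac{(L-1)P}{LN}.\label{eq:old-ub}
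\end{align}
In Theorem~\ref{thm:bdd} we prove
\begin{align}
\oC_{L-1}(P,N)\le\frac12\ln\frac{(L-1)P}{LN}-\frac1{4(L-1)}\ln\frac{L(P-N)}{P}+\frac{3}{2(L-1)}.\label{eq:new-ub}
\end{align}
Apart from its last term, this is the midpoint of \eqref{eq:old-lb} and \eqref{eq:old-ub}. The same theorem contains a second bound with no additive term, which is strictly below \eqref{eq:old-ub} for all $L$ and all $N/P$ in the range above.

\subsection{Unbounded packings}

The known bounds, from \cite{ZV22b} and \cite{ZV22a} respectively (see also \cite{Bli05}), are
\begin{align}
\frac12\ln\frac{L-1}{2\pi eNL}-\frac{\ln L}{2(L-1)}\le\oC_{L-1}(N)\le\frac12\ln\frac{L-1}{2\pi eNL}.\label{eq:old-unbdd}
\end{align}
In Theorem~\ref{thm:unbdd} we prove
\begin{align}
\oC_{L-1}(N)\le\frac12\ln\frac{L-1}{2\pi eNL}-\frac{\ln L}{4(L-1)}+\frac{3}{2(L-1)}.\label{eq:new-unbdd}
\end{align}

\section{List-decoding capacity for large $L$}
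\label{sec:large}

Fix $0<N<P$ in the bounded case, or $N>0$ in the unbounded case. The gap to capacity at list size $L-1$ is, respectively,
\[
\gamma_L:=\frac12\ln\frac PN-\oC_{L-1}(P,N)\qquad\text{or}\qquad\gamma_L:=\frac12\ln\frac1{2\pi eN}-\oC_{L-1}(N).
\]
Let $L^*(\varepsilon)$ be the least $L\ge2$ with $\gamma_L\le\varepsilon$.

\begin{theorem}
\label{thm:large}
In both cases, as $L\to\infty$ and $\varepsilon\to0$,
\begin{gather}
\frac{\ln L}{4L}-O\Big(\frac1L\Big)\le\gamma_L\le\frac{\ln L}{2L}+O\Big(\frac1L\Big),\label{eq:gap}\\
\Big(\frac14-o(1)\Big)\frac1\varepsilon\ln\frac1\varepsilon\le L^*(\varepsilon)\le\Big(\frac12+o(1)\Big)\frac1\varepsilon\ln\frac1\varepsilon.\label{eq:list}
\end{gather}
The left inequalities are new. The right ones are consequences of \cite{ZV22a,ZV22b}.
\end{theorem}

\begin{proof}
We have $\ln\frac L{L-1}=O(1/L)$ and $\ln\frac{L(P-N)}P=\ln L+O(1)$. So \eqref{eq:gap} follows from \eqref{eq:old-lb} and \eqref{eq:new-ub} in the bounded case, and from \eqref{eq:old-unbdd} and \eqref{eq:new-unbdd} in the unbounded case.

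Take $\varepsilon$ small; in the bounded case, take it below $\frac12\ln\frac PN$, so that values of $L$ with zero optimal rate are excluded. The earlier upper bounds give $\gamma_L\ge\frac12\ln\frac L{L-1}>\frac1{2L}$, hence $L^*>\frac1{2\varepsilon}$. Now \eqref{eq:gap} yields $4\varepsilon L^*\ge\ln L^*-O(1)\ge\ln\frac1\varepsilon-O(1)$. In the other direction, for fixed $\delta>0$ and $L=\lceil(\frac12+\delta)\frac1\varepsilon\ln\frac1\varepsilon\rceil$, \eqref{eq:gap} gives $\gamma_L\le(1+o(1))\varepsilon/(1+2\delta)$.
\end{proof}

\section{Our techniques}
\label{sec:techniques}

On the unit sphere, the packing condition says that any $L$ codewords have average pairwise inner product at most some threshold $t$. The Elias--Bassalygo argument restricts the code to a random cap and takes $L$ codewords from it. These codewords play symmetric roles, and the cap is centred at a point that is not in the list.

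We centre the cap at a codeword and put that codeword in the list. Sidelnikov's inequality provides a codeword and a level $w$ such that the fraction of the code at inner product $w$ from it is, in the exponent, at least what a uniformly random code would give. These neighbours form a new spherical code, with list size $L-1$ and a smaller threshold. Compared with \eqref{eq:old-ub}, one such round gains about $(w-t)/L$ in rate.

We aim for $w\approx2t$ with $t$ small. A round then gains about $t/L$ and lowers the threshold by about $4t^2$. After $j$ rounds the threshold is about $\frac1{4j}$, so the gains add up to about $\sum_{j\le L}\frac1{4jL}\approx\frac{\ln L}{4L}$.

The moment inequality does not let us choose $w$, so this sketch is not yet a proof. The key estimate, Proposition~\ref{prop:step}, shows that for \emph{every} possible $w$ the gain is at least the rate spent in the round divided by $2Lt$. A potential function then sums the gains, and no regularity assumption on the code is needed.

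\section{Organization of the paper}

Sections~\ref{sec:notation} and~\ref{sec:prelim} collect notation and two classical facts. Section~\ref{sec:def} gives the definitions and the standard reductions. The upper bounds are proved in Section~\ref{sec:ub}. Section~\ref{sec:cheb} concerns the ordinary notion, and Section~\ref{sec:open} lists open questions.

\section{Notation}
\label{sec:notation}

Vectors are underlined, $\|\cdot\|$ is the Euclidean norm, and $v_+:=\max\{v,0\}$. We write $|\cdot|$ for cardinality or volume. The ball of radius $r$ about $\vy$ is $\cB^n(\vy,r)$, and we omit $\vy$ when it is the origin. The symbol $\ru$ denotes a uniformly random unit vector in $\bR^n$, and $\ru(1)$ is its first coordinate. From here on, $o(\cdot)$ refers to $n\to\infty$ with all other parameters fixed, unless stated otherwise. For $t<1$, put
\[
E(t):=\frac12\ln\frac1{1-t}.
\]
Note that $E(0)=0$ and $E'\ge\frac12$ on $[0,1)$. We also put
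\[
\eta(t):=8t\ln\frac1t .
\]
This function is increasing on $(0,\frac1{32}]$, and $\eta(\frac1{32})<0.87$.

\section{Preliminaries}
\label{sec:prelim}

The density of $\ru(1)$ at $v\in(-1,1)$ is $c_n(1-v^2)^{(n-3)/2}$ with $c_n=\Theta(\sqrt n)$. This gives the following.

\begin{fact}
\label{fact:band}
For fixed $w\in(0,1)$, we have $\Pr[w\le\ru(1)\le w+1/n]=e^{-nE(w^2)+o(n)}$.
\end{fact}

The next lemma is a one-sided form of Sidelnikov's inequality \cite{Sid74}. We include the short proof.

\begin{lemma}
\label{lem:sid}
For any unit vectors $\vx_1,\dots,\vx_M\in\bR^n$ and any odd $k\ge1$,
\[
\frac1{M^2}\sum_{i,j=1}^M\ip{\vx_i}{\vx_j}_+^k\ge\frac12\,\bE\big[\ru(1)^{k+1}\big].
\]
\end{lemma}

\begin{proof}
For an integer $q\ge1$, let $T:=\frac1M\sum_i\vx_i^{\otimes q}$, $T_0:=\bE[\ru^{\otimes q}]$ and $\mu_q:=\bE[\ru(1)^q]$. By rotation invariance, $\ip{T}{T_0}=\|T_0\|^2=\mu_q$. Hence $0\le\|T-T_0\|^2=\|T\|^2-\mu_q$, that is,
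\[
\frac1{M^2}\sum_{i,j}\ip{\vx_i}{\vx_j}^q\ge\mu_q.
\]
For $|v|\le1$ and odd $k$ we have $v_+^k=\frac12(v^k+|v|^k)\ge\frac12(v^k+v^{k+1})$. Apply the last display with $q=k$ and $q=k+1$, and use $\mu_k=0$.
\end{proof}

\section{Basic definitions and facts}
\label{sec:def}

\begin{definition}
For $\vx_1,\dots,\vx_L\in\bR^n$ with centroid $\vc$, the squared Chebyshev radius and the average squared radius are
\[
\rad^2:=\min_{\vy}\max_i\|\vx_i-\vy\|^2,\qquad\orad^2:=\frac1L\sum_i\|\vx_i-\vc\|^2.
\]
A set $\cC\subset\bR^n$ is an \emph{$(N,L-1)$-average-radius packing} if any $L$ distinct points of $\cC$ have $\orad^2>nN$. Let $M_n(P)$ be the largest size of such a set inside $\cB^n(\sqrt{nP})$. Then
\[
\oC_{L-1}(P,N):=\limsup_{n\to\infty}\frac1n\ln M_n(P).
\]
The rate of an unbounded packing is $R(\cC):=\limsup_{K\to\infty}\frac1n\ln\frac{|\cC\cap K\cA|}{|K\cA|}$, where $\cA$ is a compact set with nonempty interior, such as a ball or a cube centred at the origin. We let $\oC_{L-1}(N)$ be the limit superior, as $n\to\infty$, of the supremum of these rates.
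\end{definition}

\subsection{Average correlation}

Expanding the squares gives
\begin{align}
\orad^2(\vx_1,\dots,\vx_L)=\frac1{2L^2}\sum_{i\ne j}\|\vx_i-\vx_j\|^2.\label{eq:pairwise}
\end{align}
For $\ell\ge2$ unit vectors, define the \emph{average correlation}
\[
\cor(\vx_1,\dots,\vx_\ell):=\frac1{\ell(\ell-1)}\sum_{i\ne j}\ip{\vx_i}{\vx_j}.
\]
By \eqref{eq:pairwise}, their average squared radius is $\frac{\ell-1}\ell(1-\cor)$.

\begin{definition}
Let $\ell\ge2$. An \emph{$(\ell,t)$-family} is a finite indexed family of unit vectors, with repetitions allowed, in which any $\ell$ members with distinct indices have $\cor\le t$. For $t<1$, a number $R\ge0$ is \emph{$(\ell,t)$-achievable} if, along some infinite sequence of dimensions $n$, there are $(\ell,t+o(1))$-families in $\bR^n$ with at least $e^{nR-o(n)}$ members. Let $R_\ell(t)\ge0$ be the supremum of the achievable numbers.
\end{definition}

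\subsection{Reduction from ball codes to spherical codes}

The lifting below is the one used in \cite{ZV22a}.

\begin{lemma}
\label{lem:lift}
We have $\oC_{L-1}(P,N)\le R_L(t)$ for $t=1-\frac{LN}{(L-1)P}$.
\end{lemma}

\begin{proof}
Send each codeword $\vx$ to the unit vector $(nP)^{-1/2}\big(\vx,\sqrt{nP-\|\vx\|^2}\big)\in\bR^{n+1}$. The extra coordinate can only increase distances. By \eqref{eq:pairwise}, any $L$ of the images have $\frac{L-1}L(1-\cor)>N/P$, that is, $\cor<t$.
\end{proof}

\subsection{Restriction to a band}

\begin{lemma}
\label{lem:proj}
Fix $w\in(0,1)$. For each $n$ in an infinite sequence, let $\vu$ and $(\vx_j)_{j\in\cJ}$ be unit vectors in $\bR^n$ with $\ip{\vx_j}{\vu}=w+o(1)$ uniformly in $j$. Then for large $n$ there are unit vectors $\vz_j\in\vu^\perp\cong\bR^{n-1}$ such that, uniformly in $j,k\in\cJ$,
\[
\ip{\vx_j}{\vx_k}=w^2+(1-w^2)\ip{\vz_j}{\vz_k}+o(1).
\]
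\end{lemma}

\begin{proof}
Write $\vx_j=w_j\vu+\sqrt{1-w_j^2}\,\vz_j$ with $w_j=\ip{\vx_j}{\vu}$, and expand.
\end{proof}

For $t\in[0,1)$, define the \emph{deficit}
\[
\Delta_\ell(t):=E(t)-R_\ell(t).
\]
The next lemma is the Plotkin and Elias--Bassalygo argument in this notation.

\begin{lemma}
\label{lem:elias}
Let $\ell\ge2$. Then $R_\ell(t)=0$ for $t\le0$, and $\Delta_\ell$ is nonnegative and nondecreasing on $[0,1)$.
\end{lemma}

\begin{proof}
In a family of $M\ge\ell$ unit vectors, the mean of $\cor$ over all $\ell$-subsets equals the mean inner product over all pairs. This is at least $-\frac1{M-1}$ because $\|\sum_i\vx_i\|^2\ge0$. So families have bounded size when $t<0$, and $R_\ell(t)=0$ there.

Next we show that for $s<t<1$,
\begin{align}
R_\ell(t)\le R_\ell(s)+E(t)-E(s).\label{eq:elias}
\end{align}
Define $w\in(0,1)$ by $1-w^2=\frac{1-t}{1-s}$. Then $E(w^2)=E(t)-E(s)$ and $t=w^2+(1-w^2)s$. Let $R>E(w^2)$ be $(\ell,t)$-achievable. By Fact~\ref{fact:band} and averaging over $\ru$, some unit vector has inner product in $[w,w+1/n]$ with at least $e^{n(R-E(w^2))-o(n)}$ members of the family. Lemma~\ref{lem:proj} turns these members into an $(\ell,s+o(1))$-family. Hence $R-E(w^2)\le R_\ell(s)$, which proves \eqref{eq:elias}.

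Letting $s\uparrow0$ in \eqref{eq:elias} gives $R_\ell(t)\le E(t)$ for $t\in[0,1)$, and in particular $R_\ell(0)=0$. For $s\ge0$, \eqref{eq:elias} says that $\Delta_\ell(t)\ge\Delta_\ell(s)$.
\end{proof}

\section{Upper bounds}
\label{sec:ub}

This section proves the following two theorems.

\begin{theorem}
\label{thm:bdd}
Let $L\ge2$ and $0<N<\frac{L-1}LP$, and put $t:=1-\frac{LN}{(L-1)P}$. Then
\begin{align}
\oC_{L-1}(P,N)\le\frac12\ln\frac{(L-1)P}{LN}-\frac1{4(L-1)}\Big(\ln\frac{L(P-N)}P-6\Big).\label{eq:thm-a}
\end{align}
Moreover, for every $0<s\le\min\{t,\frac1{32}\}$,
\begin{align}
\oC_{L-1}(P,N)\le\frac12\ln\frac{(L-1)P}{LN}-\frac{1-8s\ln(1/s)}{4(L-1)}\ln\big(1+2(L-1)s\big).\label{eq:thm-b}
\end{align}
\end{theorem}

\begin{theorem}
\label{thm:unbdd}
Let $L\ge2$ and $N>0$. For every $0<s\le\frac1{32}$,
\[
\oC_{L-1}(N)\le\frac12\ln\frac{L-1}{2\pi eNL}-\frac1{4(L-1)}\max\Big\{\ln L-6,\ \big(1-8s\ln\tfrac1s\big)\ln\big(1+2(L-1)s\big)\Big\}.
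\]
\end{theorem}

\begin{remark}
The term subtracted in \eqref{eq:thm-b} is always positive. For small $L$ it is numerically small, and we do not claim an improvement over \cite{BL11} there. The constants $6$ and $8$ are not optimized.
\end{remark}

\begin{remark}
Near the Plotkin point $t=0$, take $s=t$ in \eqref{eq:thm-b}. Using $E(t)\le\frac t2+\frac{t^2}2$ and $\ln(1+v)\ge v-\frac{v^2}2$, we get
\[
\oC_{L-1}(P,N)\le\frac L2t^2+4t^2\ln\frac1t\qquad\Big(0<t\le\frac1{32}\Big).
\]
The lower bound \eqref{eq:old-lb} equals $\frac L4t^2(1+O(Lt))$. So if $L\to\infty$ with $Lt\to0$ and $\ln(1/t)=o(L)$, the rate itself is determined to within a factor $2+o(1)$.
\end{remark}

\subsection{A crowded band around a codeword}

For $\rho\in(0,1)$ and $w\in(0,1]$, define
\[
\lambda:=\frac{\rho^2}{1-\rho^2},\qquad\kappa_\rho(w):=\lambda\ln\frac w\rho+E(\rho^2).
\]
This increasing function of $w$ will bound the rate lost in passing to the neighbours of a codeword at level $w$.

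\begin{lemma}
\label{lem:kappa}
The function $\kappa_\rho$ has the following properties.
\begin{enumerate}
\item[(i)] $\kappa_\rho(w)\le E(w^2)$ for $w\in(0,1)$.
\item[(ii)] $\kappa_\rho(w)<\frac\rho{1-\rho^2}\big(w-\frac\rho2\big)$ for $w\in(0,1]$.
\item[(iii)] $\kappa_{2t}(1)\le\frac12t\,\eta(t)$ for $0<t\le\frac1{32}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The difference $E(w^2)-\kappa_\rho(w)$ vanishes at $w=\rho$. Its derivative $\frac w{1-w^2}-\frac\lambda w$ has the sign of $w-\rho$.

(ii) Use $\ln\frac w\rho\le\frac w\rho-1$ and $E(\rho^2)=\frac12\ln(1+\lambda)<\frac\lambda2$.

(iii) Since $E(\rho^2)<\frac\lambda2$, we have $\kappa_{2t}(1)\le\frac{4t^2}{1-4t^2}\big(\ln\frac1t-\ln2+\frac12\big)$. This is at most $4t^2\ln\frac1t=\frac12t\,\eta(t)$ whenever $4t^2\ln\frac1t\le\ln2-\frac12$. For $t\le\frac1{32}$ the left side is below $0.02$, and the right side exceeds $0.19$.
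\end{proof}

\begin{lemma}
\label{lem:band}
Fix $\rho\in(0,1)$. For each $n$ in an infinite sequence, let $(\vx_i)$ be a family of $M\ge1$ unit vectors in $\bR^n$. Then there is $w\in(0,1]$ with $\kappa_\rho(w)\ge0$ for which the following holds along a subsequence. There are an index $i$ and a set of indices $\cJ$ such that
\[
|\cJ|\ge Me^{-n\kappa_\rho(w)-o(n)},\qquad\ip{\vx_i}{\vx_j}=w+o(1)\ \text{ uniformly in }j\in\cJ.
\]
\end{lemma}

\begin{proof}
Choose an odd $k\ge1$ with $k=\lambda n+O(1)$. Since $k+1$ is even, Fact~\ref{fact:band} gives
\[
\mu:=\bE\big[\ru(1)^{k+1}\big]\ge\rho^{k+1}\Pr[\ru(1)\ge\rho]\ge e^{n(\lambda\ln\rho-E(\rho^2))-o(n)}.
\]
By Lemma~\ref{lem:sid}, some index $i$ satisfies $\sum_j\ip{\vx_i}{\vx_j}_+^k\ge M\mu/2$. Cut $(0,1]$ into $n$ intervals of length $1/n$. One of them, say $(w_n-1/n,w_n]$, accounts for at least a $1/n$ fraction of this sum. Let $\cJ$ be the set of $j$ for which $\ip{\vx_i}{\vx_j}$ lies in this interval. Then $|\cJ|w_n^k\ge M\mu/(2n)$, so
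\begin{align}
0\ge\frac1n\ln\frac{|\cJ|}M\ge-\frac kn\ln w_n+\lambda\ln\rho-E(\rho^2)-o(1).\label{eq:band}
\end{align}
In particular $w_n$ is bounded away from zero. Pass to a subsequence along which $w_n\to w\in(0,1]$. The right side of \eqref{eq:band} then tends to $-\kappa_\rho(w)$, which proves both the size bound and $\kappa_\rho(w)\ge0$.
\end{proof}

\subsection{Shortening the list by one}

In the next statement, $\kappa$ is the rate spent in one round and $G$ is the deficit gained.

\begin{proposition}
\label{prop:step}
Let $\ell\ge2$ and $0<t\le\frac1{32}$. Suppose that $R$ is $(\ell,t)$-achievable and $R>\frac12t\,\eta(t)$. Then $\ell\ge3$, and there are numbers $t'\in(0,t)$, $\kappa$ and $G$ such that
\begin{gather}
R\le\kappa+R_{\ell-1}(t'),\qquad E(t)-E(t')=\kappa+G,\label{eq:step1}\\
0\le\kappa\le\frac12t\,\eta(t),\qquad G\ge\frac\kappa{2(\ell-1)t}.\label{eq:step2}
\end{gather}
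\end{proposition}

\begin{proof}
Take a sequence of families that achieves $R$. Apply Lemma~\ref{lem:band} with $\rho=2t$ to obtain $w$, $i$ and $\cJ$, and put $\kappa:=\kappa_{2t}(w)$. By Lemma~\ref{lem:kappa}(iii),
\[
0\le\kappa\le\kappa_{2t}(1)\le\tfrac12t\,\eta(t)<R.
\]
Thus $\cJ$ is exponentially large. After deleting $i$ from it if necessary, we still have $|\cJ|\ge e^{n(R-\kappa)-o(n)}$.

Lemma~\ref{lem:kappa}(ii) gives $0\le\kappa<\frac{2t}{1-4t^2}(w-t)$. Hence $w>t$. Since $4t^2\le t$, it also follows that
\begin{align}
\kappa\le\frac{2t(w-t)}{1-t}.\label{eq:cost}
\end{align}
If $\ell=2$, then $\vx_i$ and any member indexed by $\cJ$ have correlation $w+o(1)$, which is impossible because $w>t$. So $\ell\ge3$. If $w=1$, then all members indexed by $\cJ$ are within $o(1)$ of $\vx_i$, and any $\ell$ of them have $\cor=1-o(1)$. This is also impossible. So $t<w<1$.

Apply Lemma~\ref{lem:proj} with $\vu=\vx_i$ to obtain unit vectors $(\vz_j)_{j\in\cJ}$. For distinct $j_1,\dots,j_{\ell-1}\in\cJ$, counting the pairs that do and do not involve $i$ gives
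\[
\cor(\vx_i,\vx_{j_1},\dots,\vx_{j_{\ell-1}})=\frac2\ell w+\frac{\ell-2}\ell\Big(w^2+(1-w^2)\,\cor(\vz_{j_1},\dots,\vz_{j_{\ell-1}})\Big)+o(1).
\]
The left side is at most $t+o(1)$. Therefore $(\vz_j)_{j\in\cJ}$ is an $(\ell-1,t'+o(1))$-family, where $t'$ is defined by
\[
\ell t=2w+(\ell-2)\big(w^2+(1-w^2)t'\big).
\]
Equivalently,
\begin{align}
(1-w^2)(1-t')=(1-t)(1+y),\qquad y:=\frac{2(w-t)}{(\ell-2)(1-t)}>0.\label{eq:tprime}
\end{align}
This shows that $t'<t$. The positive number $R-\kappa$ is $(\ell-1,t')$-achievable. Hence $R\le\kappa+R_{\ell-1}(t')$, and $t'>0$ by Lemma~\ref{lem:elias}.

Put $G:=E(t)-E(t')-\kappa$. Taking logarithms in \eqref{eq:tprime} and using Lemma~\ref{lem:kappa}(i),
\[
G=E(w^2)-\kappa+\frac12\ln(1+y)\ge\frac12\ln(1+y).
\]
Now use $\ln(1+y)\ge\frac{2y}{2+y}$ and $w-t\le1-t$:
\[
G\ge\frac y{2+y}=\frac{w-t}{(\ell-2)(1-t)+(w-t)}\ge\frac{w-t}{(\ell-1)(1-t)}.
\]
Together with \eqref{eq:cost}, this gives $G\ge\frac\kappa{2(\ell-1)t}$.
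\end{proof}

\subsection{Summing the gains}

Fix $L\ge2$ and write $m:=L-1$. Proposition~\ref{prop:step} implies that $G\ge\frac{E(t)-E(t')}{1+2mt}$ for all $\ell\le L$. This suggests a total gain of about $\int_0^t\frac{dx}{2(1+2mx)}$. The next lemma accounts for the fact that the steps are not infinitesimal.

\begin{lemma}
\label{lem:potential}
Let $0<s\le\frac1{32}$, let $\phi\colon[0,s]\to[0,\frac12]$ be continuous, and put $\Phi(t):=\int_0^t\phi(x)\,dx$. Suppose that for every $t\in(0,s]$:
\begin{enumerate}
\item[(A)] $\phi(x)\le\frac1{2(1+2mt)}$ for all $x\in[0,t]$ with $1+2mx\ge(1-\eta(t))(1+2mt)$;
\item[(B)] $\Phi(t)\le\frac12(1-\eta(t))t$.
\end{enumerate}
Then $\Delta_\ell(t)\ge\Phi(t)$ for all $2\le\ell\le L$ and $t\in(0,s]$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. Let $R$ be $(\ell,t)$-achievable. We must show that $E(t)-R\ge\Phi(t)$.

If $R\le\frac12t\,\eta(t)$, this follows from $E(t)\ge t/2$ and (B). By Proposition~\ref{prop:step}, this is the only case when $\ell=2$.

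Otherwise $\ell\ge3$, and we take $t'$, $\kappa$ and $G$ from Proposition~\ref{prop:step}. By \eqref{eq:step1} and the induction hypothesis,
\[
E(t)-R\ge G+\Delta_{\ell-1}(t')\ge G+\Phi(t').
\]
It remains to prove that $\int_{t'}^t\phi\le G$. Put
\[
G_0:=\frac\kappa{2mt},\qquad d:=2\kappa+2G_0=2G_0(1+2mt).
\]
By \eqref{eq:step2} and $\ell-1\le m$, we have $G_0\le G$ and
\[
2md=\frac{2\kappa}t(1+2mt)\le\eta(t)(1+2mt).
\]
So (A) applies to every $x\in[t',t]$ with $x\ge t-d$. These $x$ contribute at most $\frac d{2(1+2mt)}=G_0$ to the integral. Since $E'\ge\frac12$,
\[
t-t'\le2(\kappa+G)=d+2(G-G_0).
\]
The rest of $[t',t]$ therefore has length at most $2(G-G_0)$. As $\phi\le\frac12$, it contributes at most $G-G_0$.
\end{proof}

\begin{proposition}
\label{prop:deficit}
For all $t\in(0,1)$ and $0<s\le\min\{t,\frac1{32}\}$,
\begin{align}
\Delta_L(t)&\ge\frac{1-\eta(s)}{4m}\ln(1+2ms),\label{eq:def-b}\\
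\Delta_L(t)&\ge\frac{\ln(1+mt)-6}{4m}.\label{eq:def-a}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{eq:def-b}, apply Lemma~\ref{lem:potential} on $[0,s]$ with
\[
\phi(x):=\frac{1-\eta(s)}{2(1+2mx)}.
\]
Both (A) and (B) hold because $\eta$ is increasing and $\eta(s)<1$. Hence $\Delta_L(s)\ge\frac{1-\eta(s)}{4m}\ln(1+2ms)$. Finally, $\Delta_L(t)\ge\Delta_L(s)$ by Lemma~\ref{lem:elias}.

For \eqref{eq:def-a}, let $s_0:=\frac1{128}$, so that $\eta(s_0)<0.304<1-\ln2$. On $[0,s_0]$, take
\[
\phi(x):=\frac{1-\eta(\xi(x))}{2(1+2mx)},\qquad\xi(x):=\min\Big\{s_0,\ 2x+\frac1{2m}\Big\}.
\]
We check the two conditions at a point $\tau\in(0,s_0]$.

\emph{Condition (A).} Suppose $1+2mx\ge(1-\eta(\tau))(1+2m\tau)$. Since $\eta(\tau)\le\frac12$, this forces $\tau\le2x+\frac1{2m}$, and so $\tau\le\xi(x)$. Therefore
\[
\phi(x)\le\frac{1-\eta(\tau)}{2(1+2mx)}\le\frac1{2(1+2m\tau)}.
\]

\emph{Condition (B).} If $2m\tau\le1$, then $\xi(x)\ge\tau$ for all $x$, so $\phi\le\frac12(1-\eta(\tau))$ and (B) follows. If $2m\tau>1$, use $\ln(1+v)\le v\ln2$ for $v\ge1$:
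\[
\Phi(\tau)\le\frac{\ln(1+2m\tau)}{4m}\le\frac{\tau\ln2}2\le\frac12(1-\eta(\tau))\tau.
\]

We now estimate $\Phi$. For $v\in(0,1)$ we have $\eta(v)\le\frac{16}e\sqrt v\le6\sqrt v$. Also $\xi(x)\le2(x+\frac1{2m})$. Hence, for $\tau\le s_0$,
\[
\ln(1+2m\tau)-4m\,\Phi(\tau)=\int_0^\tau\frac{\eta(\xi(x))}{x+\frac1{2m}}\,dx\le6\sqrt2\int_0^{s_0}\frac{dx}{\sqrt x}=\frac32.
\]
Take $\tau:=\min\{t,s_0\}$. Then $2\tau\ge t/64$, so $\ln(1+2m\tau)\ge\ln(1+mt)-\ln64$. By Lemmas~\ref{lem:elias} and~\ref{lem:potential}, $\Delta_L(t)\ge\Delta_L(\tau)\ge\Phi(\tau)$. Since $\ln64+\frac32<6$, \eqref{eq:def-a} follows.
\end{proof}

\subsection{Bounded packings}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
With $t=1-\frac{LN}{(L-1)P}\in(0,1)$, we have
\[
E(t)=\frac12\ln\frac{(L-1)P}{LN},\qquad1+mt=\frac{L(P-N)}P.
\]
Lemma~\ref{lem:lift} gives $\oC_{L-1}(P,N)\le E(t)-\Delta_L(t)$. Now \eqref{eq:def-a} yields \eqref{eq:thm-a}, and \eqref{eq:def-b} yields \eqref{eq:thm-b}.
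\end{proof}

\subsection{Unbounded packings}

\begin{proof}[Proof of Theorem~\ref{thm:unbdd}]
Fix $P>0$ and put $r:=\sqrt{nP}$. Let $\cC\subset\bR^n$ be an $(N,L-1)$-average-radius packing. The packing condition is invariant under translation, so every ball of radius $r$ contains at most $M_n(P)$ points of $\cC$. Integrating over the centre of the ball,
\[
|\cC\cap K\cA|\cdot|\cB^n(r)|=\int_{K\cA+\cB^n(r)}\big|\cC\cap K\cA\cap\cB^n(\vy,r)\big|\,d\vy\le M_n(P)\,\big|K\cA+\cB^n(r)\big|.
\]
As $\cA$ is compact, $|K\cA+\cB^n(r)|/|K\cA|=|\cA+\cB^n(r/K)|/|\cA|\to1$ when $K\to\infty$. Hence
\[
R(\cC)\le\frac1n\ln M_n(P)-\frac1n\ln|\cB^n(\sqrt{nP})|.
\]
Letting $n\to\infty$ gives $\oC_{L-1}(N)\le\oC_{L-1}(P,N)-\frac12\ln(2\pi eP)$. Insert the two bounds of Theorem~\ref{thm:bdd} and let $P\to\infty$. Then $t\to1$ and $\frac{L(P-N)}P\to L$, which gives the claim.
\end{proof}

\section{A limitation for the Chebyshev radius}
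\label{sec:cheb}

The logarithm comes from the early members of the list, which lie closer to the centroid than the later ones. The Chebyshev radius does not benefit from this, as the following inequality shows.

\begin{proposition}
\label{prop:barrier}
Let $\vx_1,\dots,\vx_L\in\bR^n$. Suppose that each $\vx_k$ with $k\ge2$ has squared distance at least $D$ from the affine hull of $\vx_1,\dots,\vx_{k-1}$. Then
\[
\rad^2\ge D\Big(1-\frac4L\Big),\qquad\orad^2\ge D\Big(1-\frac1L\sum_{k=1}^L\frac1k\Big).
\]
\end{proposition}

\begin{proof}
Take positive weights $p_k$ summing to one. Put $S_k:=p_1+\dots+p_k$ and $\vc_k:=S_k^{-1}\sum_{j\le k}p_j\vx_j$. Adding the points one at a time gives
\[
\min_{\vy}\sum_{k=1}^Lp_k\|\vx_k-\vy\|^2=\sum_{k=2}^L\frac{p_kS_{k-1}}{S_k}\|\vx_k-\vc_{k-1}\|^2\ge D\Big(1-\sum_{k=1}^L\frac{p_k^2}{S_k}\Big).
\]
Equal weights give the second claim. For any weights, the left side is at most $\rad^2$. With $p_k=(2k-1)/L^2$ we have $\sum_kp_k^2/S_k=L^{-2}\sum_k(2-1/k)^2\le4/L$, which gives the first claim.
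\end{proof}

\begin{remark}
This is a comment on the method, not a statement about $C_{L-1}$. Suppose that a list is built from a code of rate $R$ on the unit sphere by successive restrictions to bands at levels $w_1,w_2,\dots$. Each new member then has squared distance at least $\prod_j(1-w_j^2)-o(1)$ from the span of the earlier ones. For a uniformly random code, a restriction typically costs rate $E(w_j^2)$. If these costs sum to at most $R$, the product is at least $e^{-2R}$. By Proposition~\ref{prop:barrier}, such a list can certify a gap to capacity of only $O(1/L)$ under the ordinary notion.
\end{remark}

\section{Open questions}
\label{sec:open}

\begin{enumerate}
\item What is the leading constant in \eqref{eq:gap}? We expect it to be $\frac12$, which would make \eqref{eq:old-lb} sharp to this order. Heuristically, one should choose each new codeword at the typical nearest-neighbour distance from the current centroid. This would give equality in the second bound of Proposition~\ref{prop:barrier}. It seems to require a lower bound on correlations between two \emph{different} subcodes, which Lemma~\ref{lem:sid} does not provide.

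\item Does ordinary list-decoding also need list size $\Omega(\frac1\varepsilon\ln\frac1\varepsilon)$? If it does not, then Theorem~\ref{thm:large} implies that $C_{L-1}>\oC_{L-1}$ for infinitely many $L$. Whether the two quantities ever differ is stated as unknown in \cite{ZV22a}.
\end{enumerate}

\end{document}
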